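# A short proof of the Sumi–Watanabe theorem on the probability of tending to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi and Watanabe studied Markov random iteration of finitely many polynomials under a separation condition. They proved that the Julia sets have empty interior, and that the probability of tending to infinity is either identically 1 or varies precisely on the Julia sets. They also proved that this probability is continuous unless the system is deterministic. We give a short proof of the full theorem, in which the only non-elementary tool is Montel's theorem. The first two assertions are the same lemma applied to two different functions. The third follows from an inequality between finitely many numbers. An independent last section reproves their cooperation principle and continuity criteria.

## 1. The theorem

Consider a directed graph with a finite vertex set $V$ and finitely many arrows. Loops and multiple arrows are allowed. Write $A_i$ for the set of arrows leaving $i$, and $t(a)$ for the endpoint of an arrow $a$. Each arrow carries a polynomial $f_a$ of degree at least 2 and a probability $p_a>0$, with $\sum_{a\in A_i}p_a=1$ for every $i$.

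This is the finitely supported setting of [SW]. In the notation used there, the arrows from $i$ to $j$ correspond to the maps $f\in\operatorname{supp}\tau_{ij}$, and $p_a=\tau_{ij}(\{f\})$.

For a path $a_1,a_2,\dots$ in the graph, put $h_0=\mathrm{id}$ and $h_n=f_{a_n}\circ\cdots\circ f_{a_1}$. Let $H_i$ be the family of all such compositions along paths starting at $i$.

- The *Fatou set* $F_i$ is the largest open subset of $\widehat{\mathbb C}$ on which $H_i$ is equicontinuous for the spherical distance $d$.
- The *Julia set* is $J_i=\widehat{\mathbb C}\setminus F_i$.
- $K_i$ is the set of $z\in\mathbb C$ for which $\{h(z):h\in H_i\}$ is bounded.

Let $\mathbb P_i$ be the law of the random path that starts at $i$ and leaves each vertex according to the probabilities $p_a$. The *probability of tending to infinity* is
$$T_i(z)=\mathbb P_i\big(h_n(z)\to\infty\big).$$

The system is *irreducible* if every vertex can be reached from every other. It is *essentially non-deterministic* if some $A_i$ contains at least two arrows. It satisfies the *backward separating condition* if
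$$\text{for each } i,\text{ the sets } f_a^{-1}(J_{t(a)}),\ a\in A_i,\text{ are pairwise disjoint.}\tag{S}$$

For a function $u$ on $\widehat{\mathbb C}$, let $D(u)$ be the closed set of points that have no neighbourhood on which $u$ is constant.

**Theorem 1** ([SW, Theorem 4.29 and Main Result 5]). *Suppose that the system is irreducible and satisfies* (S).

**(a)** *Every $J_i$ has empty interior.*

**(b)** *Either $T_i\equiv1$ for all $i$, or $D(T_i)=J_i$ for all $i$. The second alternative holds if some $K_j$ is non-empty.*

**(c)** *If the system is essentially non-deterministic, then every $T_i$ is continuous on $\widehat{\mathbb C}$. Hence so is every weighted average $\sum_i\pi_iT_i$.*

**(d)** *If the system is essentially non-deterministic and some $K_j$ is non-empty, then $T_i(J_i)=[0,1]$ for all $i$.*

### Earlier proofs

The i.i.d. case is due to Sumi [Su, Lemma 3.75], and the Markov case to Sumi and Watanabe. The proof in [SW] has three separate strands. (Numbering follows the arXiv version.)

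- For (a), it identifies $J_i$ with the Julia set of a semigroup and follows the itinerary of an open subset of $J_i$ (Lemmas 2.9 and 2.11, Proposition 4.10).
- For (b), it shows that $J_i$ is perfect, using a strengthened Montel theorem. It then bounds the number of exceptional points, excludes them from $J_i$, and transports local constancy along dense backward orbits (Lemmas 4.6, 4.8, 4.9, 4.28). Deterministic systems are treated separately by classical iteration theory.
- For (c), it uses the cooperation principle. This rests on a Borel–Cantelli argument, Egorov's theorem, and the dynamics of the transition operator on measures (Lemmas 2.38, 2.39, 3.8, 3.10, Propositions 3.11, 4.24).

For hyperbolic i.i.d. systems, Jaerisch and Sumi [JS, Corollary 1.6] derive $D(T)=J$ from a formula for pointwise Hölder exponents.

In 2026, Endo [E1, E2] extended the cooperation principle and the continuity of $T$ to random systems with complete connections. His argument for the principle uses semicontinuity and conditioning on the first $n$ steps [E2, Theorem 2.18]. He then obtains continuity of $T$ through the transition operator. His main results do not include (a) or (b), and I know of no earlier proof of all of Theorem 1 other than that in [SW].

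### What is new

The contribution is the proof in Section 2, which makes three simplifications.

1. We apply Montel's theorem directly to the sets $D(T_i)$, which are backward invariant. This removes perfectness, density of backward orbits and the separate deterministic case. Of the theory of exceptional points, only a one-point case remains, and it is settled by inspection.
2. The indicator functions of the Julia sets satisfy the same kind of linear equation as the $T_i$. So (a) needs no argument of its own.
3. Continuity follows by comparing the largest jumps of the finitely many functions $T_i$. It needs no kernel Julia sets, transition operators or limit theorems of probability.

Several ingredients are known, and we reprove them where they are used. The use of (S) to isolate one term of a sum appears in [SW], as does the self-similarity of the $J_i$. The minimality of Julia sets among closed backward invariant sets is classical; see [HM] for semigroups. The one-point case is a version of the fact that exceptional points are superattracting [M, Lemma 4.9].

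We use the fact that non-constant polynomials are open and surjective, and the following result.

**Montel's theorem** [M, §3]. *A family of holomorphic maps from an open subset of $\widehat{\mathbb C}$ to $\widehat{\mathbb C}$, all omitting the same three values, is equicontinuous at every point of that subset.*

## 2. Proof of Theorem 1

### Step 1. Two solutions of one kind of equation

Choose $R>0$ such that $|f_a(z)|\ge2|z|$ for all $a$ and all $|z|\ge R$. Put $\Delta=\{|z|\le R\}$. Along any path, an orbit either stays in $\Delta$ forever or tends to $\infty$. On $\widehat{\mathbb C}\setminus\Delta$ the maps in $H_i$ omit $\Delta$, so $J_i\subset\Delta$ by Montel's theorem.

*The function $T_i$ is locally constant on $F_i$.* Indeed, if $z\in F_i$ and $w$ is close enough to $z$, then
$$d\big(h(z),h(w)\big)<\tfrac12\,d(\Delta,\infty)\qquad\text{for all }h\in H_i.$$
So there is no path along which one of the two orbits stays in $\Delta$ while the other tends to $\infty$. Hence $T_i(w)=T_i(z)$.

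Conditioning on the first arrow gives
$$T_i=\sum_{a\in A_i}p_a\;T_{t(a)}\circ f_a.\tag{1}$$

Next, $H_i$ is the union of $\{\mathrm{id}\}$ and the finitely many families $H_{t(a)}\circ f_a$, $a\in A_i$. Since $f_a$ is continuous and open, $H_{t(a)}\circ f_a$ is equicontinuous near $z$ exactly when $H_{t(a)}$ is equicontinuous near $f_a(z)$. Thus $J_i=\bigcup_{a\in A_i}f_a^{-1}(J_{t(a)})$. The union is disjoint by (S), so
$$\mathbf 1_{J_i}=\sum_{a\in A_i}\mathbf 1_{J_{t(a)}}\circ f_a.\tag{2}$$

### Step 2. The lemma

**Lemma.** *For each $i$, let $u_i:\widehat{\mathbb C}\to\mathbb R$ be locally constant on $F_i$. Suppose that*
$$u_i=\sum_{a\in A_i}c_a\;u_{t(a)}\circ f_a\qquad(i\in V)$$
*with non-zero constants $c_a$. Then either every $u_i$ is constant, or $D(u_i)=J_i$ for every $i$.*

*Proof.* Put $D_i=D(u_i)$, so that $D_i\subset J_i\subset\Delta$. Let $a$ be an arrow from $i$ to $j$, and suppose $f_a(z)\in D_j$. The term $c_a\,u_j\circ f_a$ is not constant near $z$, because $f_a$ is open. Every other term of the sum is constant near $z$, because (S) gives $f_b(z)\in F_{t(b)}$ for $b\in A_i\setminus\{a\}$. So $z\in D_i$. That is,
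$$f_a^{-1}(D_j)\subset D_i\qquad\text{for every arrow }a:i\to j.\tag{3}$$
As $f_a$ is surjective, $\#D_j\le\#D_i$. By irreducibility, all the $D_i$ have the same number $m\in\{0,1,\dots,\infty\}$ of points.

If $m=0$, then every $u_i$ is constant, since the sphere is connected.

If $m\ge2$, then by (3) each $h\in H_i$, restricted to $\mathbb C\setminus D_i$, omits one of the finitely many sets $D_j\cup\{\infty\}$. Each of these sets has at least three points. Montel's theorem gives $\mathbb C\setminus D_i\subset F_i$, and so $D_i=J_i$.

Finally, $m=1$ is impossible. If $D_i=\{w_i\}$ for all $i$, then (3) forces
$$f_a(z)-w_j=\beta_a\,(z-w_i)^{\deg f_a}\qquad(a:i\to j)$$
with constants $\beta_a$. The degrees are at least 2, so for small $r>0$ every such $f_a$ maps $\{|z-w_i|<r\}$ into $\{|z-w_j|<r\}$. Then $H_i$ is uniformly bounded near $w_i$, so $w_i\in F_i$. This contradicts $D_i\subset J_i$. ∎

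### Step 3. The four assertions

**(a)** Apply the Lemma to (2), noting that $D(\mathbf 1_{J_i})=\partial J_i$. Either $J_i=\partial J_i$, or $\mathbf 1_{J_i}$ is constant and hence zero, since $\infty\notin J_i$. In both cases $J_i$ has empty interior.

**(b)** Apply the Lemma to (1). If the $T_i$ are constant, they equal $T_i(\infty)=1$. This cannot happen if some $K_j$ is non-empty, since $T_j=0$ on $K_j$.

**(c)** Let
$$s_i=\sup_{z\in\widehat{\mathbb C}}\ \limsup_{w\to z}|T_i(w)-T_i(z)|\in[0,1],\qquad s=\max_i s_i.$$
By (S), near any given point all terms of (1) except at most one are constant. Therefore
$$s_i\le\max_{a\in A_i}\,p_a\,s_{t(a)}.\tag{4}$$
Suppose $s>0$, and take $i$ with $s_i=s$. By (4), some $a\in A_i$ has $p_a=1$ and $s_{t(a)}=s$. Then $a$ is the only arrow leaving $i$, and the same reasoning applies at $t(a)$. So every vertex reachable from $i$ has only one outgoing arrow. By irreducibility this covers all vertices, contrary to the hypothesis. Hence $s=0$, which means that every $T_i$ is continuous.

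**(d)** We have $f_a(K_i)\subset K_{t(a)}$ for $a\in A_i$, so by irreducibility every $K_i$ is non-empty. Thus the continuous function $T_i$ takes the values 0 and 1. For each $v\in[0,1]$, the level set $\{T_i=v\}$ is therefore a non-empty closed proper subset of the sphere. It contains a boundary point, and that point lies in $D(T_i)=J_i$.

This proves Theorem 1. ∎

## 3. The cooperation principle

On the way to Theorem 1(c), [SW] proves results that need neither finite supports nor separation (Main Results 1, 3 and 4). Section 2 bypasses them. We prove them here so that they are not lost in the shortening.

Let $Y$ be a compact metric space and $V$ a finite set. Let $\tau_{ij}$, $i,j\in V$, be Borel measures on the space $C(Y,Y)$ with the uniform metric, such that $\sum_j\tau_{ij}$ has mass 1 for each $i$. The arrows from $i$ to $j$ are now the maps in $\operatorname{supp}\tau_{ij}$. **We assume that these maps are open**, as non-constant rational maps of $\widehat{\mathbb C}$ are.

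A random path $\xi$ leaves $i$ by the arrow $f:i\to j$ with law $d\tau_{ij}(f)$. Let $i_n$ be its vertex after $n$ steps. Define $h_n$, $H_i$, $F_i$, $J_i$ and $\mathbb P_i$ as before. Let $J_\xi$ be the set of points having no neighbourhood on which the single sequence $(h_n)$ is equicontinuous. Put
$$X=Y\times V,\qquad J=\bigcup_i J_i\times\{i\}.$$
The *kernel Julia set* $N_i$ consists of those $y$ such that $(h_n(y),i_n)\in J$ for all $n\ge0$ along every path from $i$. The transition operator acts on bounded Borel functions on $X$ by
$$M\varphi(y,i)=\sum_j\int\varphi(f(y),j)\,d\tau_{ij}(f),$$
so that $M^n\varphi(y,i)=\mathbb E_i\,\varphi(h_n(y),i_n)$ by the Markov property.

**Theorem 2** ([SW, Main Result 1 and Proposition 3.11]; [Su] in the i.i.d. case). *Suppose that every $N_i$ is empty.*

**(a)** *For every finite Borel measure $\lambda$ on $Y$ and every $i$, we have $\lambda(J_\xi)=0$ for $\mathbb P_i$-almost every $\xi$.*

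**(b)** *The iterates of the adjoint $M^*$ are equicontinuous on the space of Borel probability measures on $X$, with its compact metrizable weak-\* topology.*

The semicontinuity and positivity steps below parallel those in Endo's argument. We apply them at finite times and finish with the standard geometric bound for hitting times of Markov chains.

*Proof.* For an arrow $f:i\to j$ we have $H_j\circ f\subset H_i$ and $f$ is open, so $f(F_i)\subset F_j$. Hence the functions
$$q_n(y,i)=M^n\mathbf 1_J(y,i)=\mathbb P_i\big((h_n(y),i_n)\in J\big)$$
decrease with $n$ and vanish outside $J$. Since $J$ is closed, they are upper semicontinuous by Fatou's lemma.

By hypothesis, each $x\in X$ is carried into the open set $X\setminus J$ by some finite path. The same is true of all paths with the same vertices and sufficiently close maps. These paths have positive probability, by the definition of support. So $q_n(x)<1$ for some $n$.

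The increasing open sets $\{q_n<1\}$ thus cover the compact space $X$. Hence $q_\ell<1$ everywhere for some $\ell\ge1$, and $q_\ell$ attains a maximum $\theta<1$. This says that $M^\ell\mathbf 1_J\le\theta\,\mathbf 1_J$. Iterating gives
$$q_{k\ell}\le\theta^k\qquad(k\ge1).\tag{5}$$

Fix $i$, and let $B$ be the closed set of pairs $(\xi,y)$ with $(h_n(y),i_n)\in J$ for all $n$. By (5), for each $y$ the section $\{\xi:(\xi,y)\in B\}$ is $\mathbb P_i$-null. If $(\xi,y)\notin B$, then $h_n(y)\in F_{i_n}$ for some $n$. All later compositions belong to $H_{i_n}\circ h_n$, so $y\notin J_\xi$. Fubini's theorem applied to $B$ now gives (a). We have also shown that
$$\text{for each }y\in Y,\qquad y\notin J_\xi\quad\mathbb P_i\text{-almost surely.}\tag{6}$$

For (b), let $\varphi\in C(X)$ and $y_k\to y$. By (6), uniform continuity of $\varphi$ and bounded convergence,
$$\sup_n\big|M^n\varphi(y_k,i)-M^n\varphi(y,i)\big|\le\mathbb E_i\sup_n\big|\varphi(h_n(y_k),i_n)-\varphi(h_n(y),i_n)\big|\longrightarrow0.$$
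So the bounded family $\{M^n\varphi\}_n$ is equicontinuous, and it is totally bounded in $C(X)$ by the Arzelà–Ascoli theorem. Weak-\* convergence $\mu_k\to\mu$ of probability measures is uniform on totally bounded sets of test functions. Hence
$$\sup_n\big|(M^{*n}\mu_k)(\varphi)-(M^{*n}\mu)(\varphi)\big|\longrightarrow0\qquad\text{for every }\varphi\in C(X),$$
which is (b). ∎

**Corollary 3** ([SW, Main Results 3 and 4]). *Let $Y=\widehat{\mathbb C}$. Suppose that the system is irreducible and that each $\operatorname{supp}\tau_{ij}$ is a compact set of polynomials of degree at least 2.*

**(a)** *If some kernel Julia set is empty, then every $T_i$ is continuous.*

**(b)** *If $\operatorname{supp}\tau_{ij}$ contains $\{f+c:c\in U\}$ for a polynomial $f$ and a non-empty open set $U\subset\mathbb C$, then $N_i=\varnothing$, so* (a) *applies.*

*Proof.* By compactness, the degrees and coefficients are bounded and the leading coefficients are bounded away from zero. So there is a disc $\Delta$ as in Step 1, and it contains every $J_i$.

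(a) Each arrow $i\to j$ maps $N_i$ into $N_j$, so by irreducibility all kernel Julia sets are empty. The argument of Step 1, applied to a single path, shows that the indicator of $\{w:h_n(w)\to\infty\}$ is constant near any $z\notin J_\xi$. By (6) and bounded convergence, its expectation $T_i$ is continuous at every $z$.

(b) Suppose $z\in N_i$. Then $z\ne\infty$, and the open set $f(z)+U$ lies in $N_j$. All maps in $H_j$ send this set into $\Delta$, so it lies in $F_j$ by Montel's theorem. This contradicts $N_j\subset J_j$. ∎

The two remaining announced results of [SW] are independent of Theorem 1 and are not treated here. Main Result 2 is deduced there from the known density of repelling fixed points for rational semigroups, and Main Result 6 is an example.
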